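\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Flip and Neimark--Sacker Bifurcations and a Sharp Global Threshold\\ in Networks of Coupled Logistic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study logistic maps coupled along an arbitrary finite undirected graph. For every coupling strength and every growth rate $r<1+\sqrt6$, we prove that every orbit converges to a fixed point or a 2-cycle. The constant $1+\sqrt6$ is optimal on every graph. On connected bipartite graphs we also compute the flip and Neimark--Sacker coefficients of the non-symmetric fixed point in closed form. They never vanish, and an attracting invariant closed curve is born for every $r\in(1+\sqrt6,4)$.
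\end{abstract}

\section{Introduction}
Logistic maps linked by dispersal are a basic model of a population spread over several patches \cite{GSE,Ha,KF}, and on lattices they are a basic model of pattern formation \cite{Ka}. Coupling creates behavior that a single map does not have, notably symmetry breaking and quasi-periodicity. Reick and Mosekilde \cite{RM} explained why quasi-periodicity is to be expected when two period-doubling systems are coupled symmetrically. Jalan, Amritkar and Hu \cite{JAH} found the linear stability conditions for the non-symmetric fixed point on complete bipartite graphs. For two maps, Mareno and English \cite{ME} showed that this point undergoes a flip bifurcation and, if $r>1+\sqrt6$, a Neimark--Sacker bifurcation, \emph{provided} that certain normal form coefficients are nonzero. They evaluated coefficients at sample values of $r$. Their theorems are local, and they exclude the resonant endpoint $r=1+\sqrt6$ of the Neimark--Sacker curve.

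Less is known about all orbits. Global synchronization criteria such as \cite{EL,JAH} restrict the coupling, and cannot apply where non-synchronous attractors exist. For symmetric networks of \emph{monotone} units, the energy method of Goles and Olivos \cite{GO} and Marcus and Westervelt \cite{MW} shows that attractors have period one or two. Once $r>1+\sqrt5$, however, the logistic map is not monotone on any interval containing its 2-cycle, and that method fails.

Our main result, Theorem 4, shows that the endpoint $r=1+\sqrt6$ is a global threshold common to all undirected networks. Up to this value every limit point of every orbit has period one or two, whatever the graph and the coupling strength. Above it this is false on every graph. The proof corrects the energy of \cite{MW} by a convex function of two states that are two time steps apart. To our knowledge the result is new even for two maps.

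We also remove the nondegeneracy hypotheses from both bifurcation theorems of \cite{ME}, and extend these theorems to all connected bipartite graphs (Theorems 2 and 3). For two maps with $3<r<1+\sqrt6$ we then determine the fate of almost every orbit on either side of the flip (Theorem 5).

The system is defined as follows. Take weights $c_{ij}=c_{ji}\ge0$, $1\le i,j\le N$, with $\pi_i=\sum_jc_{ij}>0$, and put $P_{ij}=c_{ij}/\pi_i$. For $\epsilon\in[0,1]$ and $r\in(0,4)$ let
\begin{equation}\label{net}
\bx_{n+1}=F(\bx_n)=Wf(\bx_n),\qquad W=(1-\epsilon)\,\mathrm{Id}+\epsilon P,\qquad f(x)=rx(1-x).
\end{equation}
Scalar functions act on vectors componentwise. The matrix $W$ is nonnegative, its rows sum to one, and $\pi_iW_{ij}=\pi_jW_{ji}$. A single edge gives the system of \cite{ME}:
\begin{equation}\label{two}
x_{n+1}=(1-\epsilon)f(x_n)+\epsilon f(y_n),\qquad y_{n+1}=\epsilon f(x_n)+(1-\epsilon)f(y_n).
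\end{equation}

Section 2 fixes terminology and coordinates. Section 3 classifies the non-symmetric fixed point, and Section 4 treats its two bifurcations. Section 5 contains the global results. The convergence proof there can be read without Sections 3 and 4.

\section{Invariant Planes and Center Manifold Reduction}
A periodic orbit is a \emph{sink} if all its multipliers lie inside the unit circle. It is \emph{linearly unstable} if some multiplier lies outside. We use the following form of the Center Manifold Theorem \cite{Ca,Ku}. Suppose that a fixed point has no eigenvalue outside the unit circle. Then, for nearby parameters, all orbits that stay close to it are attracted to a locally invariant manifold, which at the critical parameter is tangent to the eigenspace of the eigenvalues of modulus one. The small invariant sets that bifurcate, and their stability, are those of the map restricted to this manifold.

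Put
\[
\rho=r(r-2),\qquad \kappa=2\epsilon-1,\qquad \bX=r(\bx-\tfrac12).
\]
The values $r=3,\ 1+\sqrt6,\ 4$ correspond to $\rho=3,\ 5,\ 8$. System \eqref{net} becomes
\begin{equation}\label{quad}
\bX_{n+1}=\tfrac{\rho}{4}-W\bX_n^2 .
\end{equation}

In the rest of this section and in Sections 3 and 4, the graph is connected and bipartite, with classes $\mathcal A$ and $\mathcal B$. Examples are trees, even rings and rectangular grids. The vectors that are constant on each class form an invariant plane $\Pi$, on which \eqref{net} reduces to \eqref{two}. Let $X,Y$ be the two values of $\bX$. In the usual variables $s=(X+Y)/2$ and $\delta=(X-Y)/2$, the map on $\Pi$ is
\begin{equation}\label{sd}
s'=\tfrac\rho4-s^2-\delta^2,\qquad \delta'=2\kappa s\delta .
\end{equation}

\section{Classification of the non-symmetric fixed point}
A fixed point of \eqref{sd} with $\delta\neq0$ has $s=1/(2\kappa)$ and $\delta=\pm\tau/(2\kappa)$, where
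\[
\tau^2=\rho\kappa^2-2\kappa-1>0 .
\]
We write $\bx^*$ for the fixed point of \eqref{net} that takes the values
\[
x^*=\frac12+\frac{1-\tau}{2r\kappa}\ \text{ on }\mathcal A,\qquad y^*=\frac12+\frac{1+\tau}{2r\kappa}\ \text{ on }\mathcal B .
\]
Everything below applies equally with the classes exchanged. Define
\[
\epsilon_s=\frac12+\frac12\sqrt{\frac3\rho},\qquad \epsilon_h=\frac12+\frac{3+\sqrt{9+8\rho}}{4\rho}.
\]
These are the solutions with $\kappa>0$ of $\rho\kappa^2=3$ and of $\rho\kappa^2=2+3\kappa$. For $r\in(3,4)$ we have $\epsilon_s<\min(1,\epsilon_h)$, and $\epsilon_h<1$ exactly when $r>1+\sqrt6$. Both curves appear in \cite{JAH,ME}. The next theorem says that no bipartite graph adds a further stability condition.

\begin{theorem}[Classification and stability]
Let $r\in(3,4)$ and $\tau^2>0$. On every connected bipartite graph the following hold.
\begin{enumerate}
\item[(i)] If $\epsilon<\epsilon_s$ or $\epsilon>\epsilon_h$, then $\bx^*$ is linearly unstable.
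\item[(ii)] If $\epsilon_s<\epsilon<\epsilon_h$, then $\bx^*$ is a sink.
\item[(iii)] At $\epsilon=\epsilon_s$ there is a simple eigenvalue $-1$. At $\epsilon=\epsilon_h$ there is a simple non-real pair of modulus one. In both cases the critical eigenspace lies in $\Pi$, and all other eigenvalues lie inside the unit circle.
\end{enumerate}
\end{theorem}

\begin{proof}
The two slopes are $p=f'(x^*)=(\tau-1)/\kappa$ and $q=f'(y^*)=-(\tau+1)/\kappa$. The matrix $P$ is self-adjoint for the weights $\pi_i$, and it exchanges vectors supported on $\mathcal A$ with vectors supported on $\mathcal B$. Its singular value decomposition splits $DF(\bx^*)$ into blocks
\[
J_\sigma=\begin{pmatrix}(1-\epsilon)p&\epsilon\sigma q\\ \epsilon\sigma p&(1-\epsilon)q\end{pmatrix},\qquad 0<\sigma\le1,
\]
and possibly some $1\times1$ blocks, which are eigenvalues of $J_0$. Since the graph is connected, $\sigma=1$ occurs once, and its block acts on $\Pi$. Every $J_\sigma$ has trace $T=1-1/\kappa$. Its determinant is
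\[
D_\sigma=\sigma^2D_1+(1-\sigma^2)D_0,\qquad D_1=\frac{\tau^2-1}{\kappa},\qquad D_0=-\frac{(1-\kappa)^2}{4\kappa}D_1 .
\]
If $\chi$ denotes the characteristic polynomial of $J_1$, then
\begin{equation}\label{jury}
\chi(1)=\frac{\tau^2}{\kappa},\qquad \chi(-1)=\frac{\rho\kappa^2-3}{\kappa},\qquad 1-D_1=\frac{2+3\kappa-\rho\kappa^2}{\kappa}.
\end{equation}
These quantities are negative for $\epsilon<\frac12$, for $\frac12<\epsilon<\epsilon_s$ and for $\epsilon>\epsilon_h$, respectively. This proves (i).

Now let $\epsilon_s\le\epsilon\le\epsilon_h$, so that $\frac35<\kappa\le1$ and $-\frac23<T\le0$. The eigenvalues of $J_\sigma$ lie inside the unit circle exactly when $D_\sigma$ belongs to the interval $\mathcal J=(1/\kappa-2,\,1)$, which contains $(-\frac13,1)$. By \eqref{jury}, $D_1$ is the left endpoint of $\mathcal J$ at $\epsilon_s$, the right endpoint at $\epsilon_h$, and an interior point in between. In particular $|D_1|\le1$, so $|D_0|<\frac1{15}$ and $D_0\in\mathcal J$. Hence $D_\sigma\in\mathcal J$ for all $\sigma<1$.

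At $\epsilon_s$ the eigenvalues of $J_1$ are $-1$ and $2-1/\kappa\in(0,1)$. At $\epsilon_h$ they are the non-real roots of $\lambda^2-T\lambda+1$. This proves (ii) and (iii).
\end{proof}

\section{Local Bifurcation Analysis}
By Theorem 1(iii), both center manifolds can be taken inside $\Pi$. Introduce local coordinates on $\Pi$ by $s=(1+\xi)/(2\kappa)$ and $\delta^2=\tau^2(1+\zeta)/(4\kappa^2)$. With $\nu=1/\kappa$ and $\omega=\tau^2/(2\kappa)$, the map \eqref{sd} becomes
\begin{equation}\label{G}
G:\qquad \xi'=-\nu\xi-\tfrac\nu2\xi^2-\omega\zeta,\qquad \zeta'=(1+\xi)^2(1+\zeta)-1 .
\end{equation}
The sizes of the normal form coefficients depend on this choice of coordinates, but their signs do not.

\subsection{Flip Bifurcation}
We recall the criterion of \cite[Theorem 3.5.1]{GH}. Let $K(\xi,\epsilon)$ be a smooth scalar family with $K(0,\epsilon)=0$ and $K_\xi(0,\epsilon_s)=-1$. A flip occurs if
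\[
\alpha_1=2K_{\xi\epsilon}\qquad\text{and}\qquad \alpha_2=\tfrac12K_{\xi\xi}^2+\tfrac13K_{\xi\xi\xi}
\]
are nonzero at $(0,\epsilon_s)$. It is subcritical, meaning that the 2-cycles are unstable, if $\alpha_2<0$.

Let $\lambda_1,\lambda_2$ be the eigenvalues of $J_1$, with $\lambda_1=-1$ at $\epsilon_s$. Differentiating $(1+\lambda_1)(1+\lambda_2)=\chi(-1)$ there gives
\[
\alpha_1=2\,\frac{d\lambda_1}{d\epsilon}=\frac{8\rho\kappa}{3\kappa-1}>0 .
\]
At $\epsilon_s$ we have $\omega=\nu-1$ and $1<\nu<\frac53$. Write the center manifold as $\zeta=-\xi+h_2\xi^2+h_3\xi^3+\cdots$ and the reduced map as $K=-\xi+k_2\xi^2+k_3\xi^3+\cdots$. The two equations of \eqref{G} give
\begin{gather*}
k_2=-\tfrac\nu2-(\nu-1)h_2,\qquad k_3=-(\nu-1)h_3,\\
h_2-k_2=h_2-1,\qquad -k_3-2h_2k_2-h_3=h_3+2h_2-1 .
\end{gather*}
Hence $k_2=1$, $h_2=-\frac{\nu+2}{2(\nu-1)}$ and $k_3=-\frac{3(\nu+1)}{3-\nu}$. Therefore $\alpha_2=2(k_2^2+k_3)=-8/(3\kappa-1)$.

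The bifurcating cycle can be followed globally. The 2-cycles of two coupled maps have been studied before, see \cite{GSE}; we derive the facts that we need. Let $(s_1,\delta_1)$, $(s_2,\delta_2)$ be an orbit of \eqref{sd} of period at most two, with $w_j=\delta_j^2>0$. Then $4\kappa^2s_1s_2=1$ and $s_1w_1=s_2w_2$. Substituting $w_1=\frac\rho4-s_1^2-s_2$ and $w_2=\frac\rho4-s_2^2-s_1$ gives
\[
(s_1-s_2)\bigl(\tfrac\rho4-s_1^2-s_1s_2-s_2^2\bigr)=0 .
\]
So either $s_1=s_2=\pm1/(2\kappa)$, or $\rho\kappa^2>3$ and, up to order and a common sign of $s_1$ and $s_2$,
\begin{equation}\label{cyc}
s_{1,2}=\frac{\sqrt{\rho\kappa^2+1}\pm\sqrt{\rho\kappa^2-3}}{4\kappa},\qquad w_1=s_2(S-1),\quad w_2=s_1(S-1),\quad S=s_1+s_2 .
\end{equation}
Conversely, for $\epsilon\in(\epsilon_s,1]$ formula \eqref{cyc} gives $S>1/\kappa\ge1$. It therefore defines a 2-cycle for each sign of $\delta_1$, and one of these shrinks to $\bx^*$ as $\epsilon\downarrow\epsilon_s$.

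In the coordinates $(s,\log w)$, $w=\delta^2$, the Jacobian of \eqref{sd} is
\begin{equation}\label{Jlog}
\begin{pmatrix}-2s&-w\\ 2/s&1\end{pmatrix}.
\end{equation}
Its product over the cycle has
\[
\mathrm{tr}=4s_1s_2+1-4(S-1),\qquad \det=4\Bigl[s_1s_2+(S-1)^2-(S-1)\frac{s_1^3+s_2^3}{s_1s_2}\Bigr].
\]
For either common sign, $w_1>0$ implies $S(S-1)>0$. Hence
\begin{equation}\label{unst}
1-\mathrm{tr}+\det=-4S(S-1)\frac{(s_1-s_2)^2}{s_1s_2}<0 ,
\end{equation}
and the cycle has a real multiplier greater than one. We have proved the following.

\begin{theorem}
On every connected bipartite graph and for every $r\in(3,4)$, the point $\bx^*$ undergoes a nondegenerate subcritical flip at $\epsilon=\epsilon_s$, with
\[
\alpha_2=-\frac{4}{3\epsilon_s-2}<0 .
\]
The bifurcating 2-cycle is given by \eqref{cyc}. It exists and is linearly unstable for all $\epsilon\in(\epsilon_s,1]$.
\end{theorem}

\subsection{Neimark--Sacker Bifurcation}
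We use the following statement \cite[Chapter 4]{Ku}. Suppose that at $\epsilon_h$ a fixed point of a smooth planar family has eigenvalues $\lambda,\bar\lambda$ with $|\lambda|=1$, with $\lambda^j\ne1$ for $j=1,2,3,4$, and with $\gamma=d|\lambda|/d\epsilon>0$. Then a change of coordinates $h(z,\bar z)$ brings the map at $\epsilon_h$ to the form
\[
\mathcal N(z)=\lambda z(1+c|z|^2)+O(|z|^4).
\]
If $a=\mathrm{Re}\,c<0$, a unique attracting invariant closed curve bifurcates for $\epsilon>\epsilon_h$, and on it $|z|^2\sim\gamma(\epsilon-\epsilon_h)/|a|$. We call this case supercritical, as in \cite{Ku}; the opposite name is used in \cite{ME}.

Let $r\in(1+\sqrt6,4)$ and $\epsilon=\epsilon_h$. Then $1<\nu<\frac53$, $2\omega=\nu+1$ and $\rho=\nu(2\nu+3)$. Since $\lambda+\bar\lambda=1-\nu\in(-\frac23,0)$, there is no strong resonance. From $|\lambda|^2=D_1=\rho\kappa-2-2/\kappa$ we get $\gamma=\rho+2\nu^2>0$.

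We find $a$ from the Jacobian determinant. For a smooth function $\phi$ of $z$, let $\langle\phi\rangle$ be its Taylor coefficient of $z\bar z$. Since $\mathcal N(z)=\lambda z+O(|z|^3)$, we have $\langle\phi\circ\mathcal N\rangle=\langle\phi\rangle$. Also $\det D\mathcal N=1+4a|z|^2+O(|z|^3)$. Taking logarithms of the Jacobian determinants in $G\circ h=h\circ\mathcal N$ therefore gives
\begin{equation}\label{logdet}
4a=\bigl\langle(\log\det DG)\circ h\bigr\rangle .
\end{equation}

Regard $\xi,\zeta$ as functions of $z$ through $h$, and normalize their linear parts to be $z+\bar z$ and $\frac{2z}{\lambda-1}+\frac{2\bar z}{\bar\lambda-1}$. Since $\mathrm{Re}\frac1{\lambda-1}=-\frac12$ and $|\lambda-1|^2=\nu+1$,
\[
\langle\xi^2\rangle=2,\qquad \langle\xi\zeta\rangle=-2,\qquad \langle\zeta^2\rangle=\frac8{\nu+1}.
\]
Applying $\langle\cdot\rangle$ to the second equation of \eqref{G} gives $\langle\xi\rangle=1$. The first equation then gives $(\nu+1)\langle\zeta\rangle=-4\nu-2$. Next,
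\[
\det DG=(1+\xi)(1+U-\nu\xi^2),\qquad U=(\nu+1)\zeta-2\nu\xi ,
\]
where $\langle U\rangle=-6\nu-2$ and $\langle U^2\rangle=16\nu^2+16\nu+8$. By \eqref{logdet},
\[
4a=\bigl\langle \xi-\tfrac12\xi^2+U-\nu\xi^2-\tfrac12U^2\bigr\rangle=-2(2\nu+1)(2\nu+3)=-2\rho(2+\kappa).
\]
This establishes the next theorem.

\begin{theorem}
On every connected bipartite graph and for every $r\in(1+\sqrt6,4)$, the point $\bx^*$ undergoes a nondegenerate supercritical Neimark--Sacker bifurcation at $\epsilon=\epsilon_h$, with first Lyapunov coefficient
\[
a=-r(r-2)\left(\epsilon_h+\tfrac12\right)<0 .
\]
For small $\epsilon-\epsilon_h>0$ the bifurcating closed curve lies in $\Pi$ and is asymptotically stable in $\mathbb R^N$.
\end{theorem}

\section{Global Results}
The graph is now arbitrary. We first prove an inequality in two real variables, and then use it to construct a Lyapunov function for \eqref{net}. Auxiliary letters are assigned afresh in Sections 5.1 and 5.2. Decimal values are roundings of explicit elements of $\mathbb Q(\sqrt2)$. Every cancellation is verified exactly, and decimals enter only in estimates that have room for the rounding.

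\subsection{A convex correction to the energy}
Let
\[
b=\tfrac54,\qquad g(u)=b-u^2,\qquad I=[-\tfrac5{16},\tfrac54],\qquad \alpha=\tfrac{\sqrt2+1}2,\qquad \beta=\tfrac{\sqrt2-1}2 .
\]
Then $g(I)=I$, the 2-cycle of $g$ is $\{\alpha,-\beta\}$, and $4\alpha\beta=1$.

\begin{lemma}
There are a continuous convex function $\Phi$ on $I^2$ and a constant $c_0>0$ such that $\Phi(u,u)=0$, $\Phi(u,v)\ge c_0(u-v)^2$, and
\begin{equation}\label{key}
R(u,v):=\tfrac13(2u+v)(u-v)^2+\Phi(u,v)-\Phi(g(u),g(v))>0\qquad\text{whenever }u\ne v .
\end{equation}
\end{lemma}

\begin{proof}
Because the 2-cycle has multiplier $-1$, the ratio $R/(u-v)^2$ has to vanish in the limit at $(\alpha,\alpha)$ and $(-\beta,-\beta)$. The following constants are chosen to make these two points minima:
\begin{align*}
k&=\tfrac{9-4\sqrt2}{28}\approx0.119398, & H&=k+\beta\approx0.326505, & A&=\alpha^2+H\approx1.783612,\\
\eta_1&=\tfrac{45\sqrt2-58}{42}\approx0.134276, & \eta_2&=\tfrac{5\sqrt2-6}{6}\approx0.178511, & e&=\tfrac13-\eta_2\approx0.154822 .
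\end{align*}
They satisfy $4H^2=\frac{25}7k$ and $2k\eta_1=e\beta=\frac{13\sqrt2-18}{12}$.

Write $m=(u+v)/2$, $d=(u-v)/2$ and $\ell=(2u+v)/3=m+d/3$. Set
\[
t=b-m-\eta_1d=\tfrac{1+\eta_1}2(b-u)+\tfrac{1-\eta_1}2(b-v),\qquad \mu=m+\beta+\eta_2d,
\]
and define
\[
M_1=\frac4k\Bigl[t-\frac15\bigl(\sqrt{b-u}-\sqrt{b-v}\bigr)^2\Bigr],\qquad M_2=\frac{H+\mu}{H^2},\qquad M=\min(M_1,M_2),\qquad \Phi=\frac{(u-v)^2}{M}.
\]
The function $M_1$ is concave because $\sqrt{(b-u)(b-v)}$ is concave, and $M_1\ge\frac{0.92}{k}(2b-u-v)$. The function $M_2$ is affine and positive on $I^2$. Thus $M$ is concave, bounded, and positive except at $(b,b)$, where $\Phi$ extends continuously by $0$. The function $(p,M)\mapsto p^2/M$ is convex for $M>0$ and nonincreasing in $M$. Hence $\Phi$ is convex, and we may take $c_0=1/\max M$.

It remains to prove \eqref{key}, so let $d\neq0$. Applying $g$ replaces $(m,d)$ by $(b-m^2-d^2,\,-2md)$. Since $(|u|-|v|)^2\le4d^2$ and $b+\beta=\alpha^2$, we get $M_1(g(u),g(v))\ge4Q/k$ and $M_2(g(u),g(v))=D/H^2$, where
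\begin{align*}
Q&=m^2+2\eta_1md+\tfrac15d^2,\\
D&=A-m^2-2\eta_2md-d^2=A-\tfrac{1+\eta_2}2u^2-\tfrac{1-\eta_2}2v^2 .
\end{align*}
Here $Q>0$, $Q\ge(1-5\eta_1^2)m^2\ge0.9m^2$, and $D\ge A-b^2>0.221$. Since $(g(u)-g(v))^2=4m^2(u-v)^2$, it suffices to prove
\begin{equation}\label{AB}
\text{(a)}\quad \ell+\frac1M>\frac{km^2}{Q},\qquad\qquad\text{(b)}\quad \ell+\frac1M>\frac{4H^2m^2}{D}.
\end{equation}
In doing so we may replace $M$ by either $M_1$ or $M_2$.

\medskip\noindent\emph{Proof of (a).}
We have $\ell+1/M_2=k+ed+\mu^2/(H+\mu)$. Using $2k\eta_1=e\beta$ we obtain
\begin{equation}\label{form}
Q\Bigl(\ell+\frac1{M_2}\Bigr)-km^2=\frac{Q}{H+\mu}\,\mu^2+em\,\mu d+B\,d^2,\qquad B=\frac{k+ed}5+e(2\eta_1-\eta_2)m .
\end{equation}
The affine function
\[
3.6B-e^2(H+\mu)\approx0.073176+0.026216\,m+0.107193\,d
\]
increases with $u$ and decreases with $v$. Its minimum on $I^2$ is therefore at $(m,d)=(\frac{15}{32},-\frac{25}{32})$, where it exceeds $0.0017$. Hence $4QB/(H+\mu)>e^2Q/0.9\ge e^2m^2$. The right side of \eqref{form} is thus the value at $(\mu,d)$ of a positive definite quadratic form. This proves (a).

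\medskip\noindent\emph{Proof of (b) for $m\le0$.}
Here $|u|,|v|\le\frac5{16}$, so $Q\le\frac{25}{256}$ and $D>1$. Hence $4H^2/D=25k/(7D)<k/Q$, and (b) follows from (a).

\medskip\noindent\emph{Proof of (b) for $0\le m\le1$.}
On the polygon $I^2\cap\{m\le1\}$, the concave function $D$ is smallest at the vertex $(u,v)=(\frac54,\frac34)$. So $D>0.631$ and $4H^2m^2/D\le0.68m$. By the arithmetic-geometric mean inequality, $1/M_2\ge0.8H-0.16(H+\mu)$. Therefore
\[
\ell+\frac1{M_2}-0.68m\ \ge\ 0.16m-0.305|d|+0.175 .
\]
Since $|d|\le\min(m+\frac5{16},\frac{25}{32})$, the right side is at least its value at $m=\frac{15}{32}$, $|d|=\frac{25}{32}$. That value exceeds $0.01$.

\medskip\noindent\emph{Proof of (b) for $m\ge1$.}
Now $|d|\le b-m\le\frac14$, which gives $0<t<0.284$ and $|d|\le1.156\,t$. By the Cauchy--Schwarz inequality, $(\sqrt{b-u}+\sqrt{b-v})^2\le4t/(1-\eta_1^2)$. Hence $(\sqrt{b-u}-\sqrt{b-v})^2\ge(1-\eta_1^2)d^2/t$. Using $1/(t-x)\ge1/t+x/t^2$ for $x<t$, we get
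\begin{equation}\label{M1}
\frac1{M_1}\ge\frac{k}{4t}+0.00586\,\frac{d^2}{t^3}.
\end{equation}
Put $y=m+\eta_1d=b-t\in[0.966,1.25)$ and $L(y)=y+\frac{k}{4(b-y)}$. Also put
\[
e_1=\tfrac13-\eta_1\approx0.199057,\quad e_2=\eta_2-\eta_1\approx0.044235,\quad e_3=1-2\eta_1\eta_2+\eta_1^2\approx0.970090 .
\]
Then $\ell=y+e_1d$ and $D=A-y^2-2e_2yd-e_3d^2$. Expanding gives
\begin{equation}\label{exp}
\Bigl(\ell+\frac k{4t}\Bigr)D-4H^2m^2=P_0(y)+P_1(y)\,d-P_2\,d^2,
\end{equation}
where
\begin{align*}
P_0&=L(y)(A-y^2)-4H^2y^2,\\
P_1&=e_1(A-y^2)-2e_2yL(y)+8H^2\eta_1y,\\
P_2&=e_3\bigl(\ell+\tfrac k{4t}\bigr)+2e_1e_2y+4H^2\eta_1^2 .
\end{align*}
Since $\ell,y\le\frac54$, we have $tP_2\le0.029+1.25t$.

At $y=\alpha$ we have $b-y=\beta^2$, $A-y^2=H$ and $L=4\alpha^2H$. So $P_0(\alpha)=0$. Moreover
\begin{align*}
\frac{P_0'(\alpha)}H&=1+64k\alpha^4-8\alpha^3-8H\alpha=1+\frac{57+40\sqrt2}7-(7+5\sqrt2)-\frac{15+5\sqrt2}7=0,\\
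\frac{P_1(\alpha)}H&=e_1-8\alpha^3e_2+8H\alpha\eta_1=\frac{(72-45\sqrt2)-(12+10\sqrt2)+(55\sqrt2-60)}{42}=0 .
\end{align*}
The polynomials $(b-y)P_0$ and $(b-y)P_1$ therefore factor exactly as $tP_0=(y-\alpha)^2q_0(y)$ and $tP_1=(y-\alpha)q_1(y)$. Division gives
\[
q_0\approx y^2+1.59064\,y+0.03654,\qquad q_1\approx0.28753\,y^2-0.12685\,y-0.36766 .
\]
Both are increasing on $[0.966,1.25]$, and there $q_0>2.5$ and $|q_1|<0.23$. Combining this with \eqref{M1}, \eqref{exp} and $D>0.221$ yields
\begin{equation}\label{last}
t\Bigl[\Bigl(\ell+\frac1{M_1}\Bigr)D-4H^2m^2\Bigr]\ge2.5(y-\alpha)^2-0.23\,|y-\alpha|\,|d|+\Bigl(\frac{0.00129}{t^2}-0.029-1.25t\Bigr)d^2 .
\end{equation}

If $t\le0.09$, the coefficient of $d^2$ exceeds $0.017$. Since $0.23^2<4(2.5)(0.017)$, the right side of \eqref{last} is positive.

If $t>0.09$, then $\alpha-y=t-\beta^2>0.523\,t$, so $|d|\le2.22(\alpha-y)$. The coefficient of $d^2$ exceeds $-0.384$. The right side of \eqref{last} is then at least
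\[
\bigl(2.5-0.23\cdot2.22-0.384\cdot2.22^2\bigr)(y-\alpha)^2>0.09\,(y-\alpha)^2>0 .
\]
This completes the proof of \eqref{AB}.
\end{proof}

\subsection{Convergence of all orbits}

\begin{theorem}[Global threshold]
Consider \eqref{net} on any finite undirected weighted graph, with any $\epsilon\in[0,1]$ and any $\bx_0\in[0,1]^N$.
\begin{enumerate}
\item[(i)] If $r\le1+\sqrt6$, then $\bx_{n+2}-\bx_n\to0$. Hence every limit point of the orbit has period one or two.
\item[(ii)] If $r<1+\sqrt6$, the orbit converges to a single fixed point or a single 2-cycle. The same holds for $r=1+\sqrt6$ if $W$ is invertible, which excludes at most $N-1$ values of $\epsilon$.
\item[(iii)] If $r>1+\sqrt6$, the system has an orbit of least period four.
\end{enumerate}
\end{theorem}

\begin{proof}
For $r>1+\sqrt6$ the map $f$ has its familiar 4-cycle, and giving all nodes the same value proves (iii). From now on $r\le1+\sqrt6$. If $r\le1$, the largest component decreases to $0$, so we assume $r>1$.

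\medskip\noindent\emph{Step 1: reduction to positive orbits.}
For $n\ge1$ all components of $\bx_n$ are less than $1$. So the supports $S_n$ of $\bx_n$ satisfy $S_{n+1}=\{i:W_{ij}>0\text{ for some }j\in S_n\}$. Since $W_{ij}>0$ exactly when $W_{ji}>0$, we have $S_n\subset S_{n+2}$, with equality for large $n$. For such $n$, whenever $W_{ij}>0$, we have $j\in S_n$ if and only if $i\in S_{n+1}$. Replacing every zero component by the fixed value $1-1/r$ therefore gives another orbit, which lies in $(0,1)^N$. It suffices to treat such orbits.

If $r\le2$, then $\bx_n\in(0,\frac12]^N$ for $n\ge1$, and $f$ is increasing on $(0,\frac12]$. All components are squeezed between two scalar orbits that tend to $1-1/r$. So we may assume $r>2$, that is, $0<\rho\le5$.

\medskip\noindent\emph{Step 2: an absorbing cube.}
For $n\ge1$ the components of $\bX_n$ in \eqref{quad} lie in $(-r/2,\rho/4]$. Let $m_n$ be the smallest one. As long as $m_n<-\rho/4$,
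\[
m_{n+1}-m_n\ge\tfrac\rho4-m_n^2-m_n=(m_n+\tfrac r2)(\tfrac r2-1-m_n)\ge(m_1+\tfrac r2)(\tfrac r2-1)>0 .
\]
So after finitely many steps all components lie in $[-\rho/4,\rho/4]$. Put $\theta=\rho/5\in(0,1]$ and $\bu_n=\bX_n/\theta$. Then
\begin{equation}\label{u}
\bu_{n+1}=b-\theta W\bu_n^2=\theta\,Wg(\bu_n)+(1-\theta)b .
\end{equation}
This map sends $[-b,b]^N$ into its subset $I^N$. After discarding finitely many terms, we have $\bu_n\in I^N$ for all $n$.

\medskip\noindent\emph{Step 3: the Lyapunov function.}
The two-step energy of the type used in \cite{MW} is here the symmetric polynomial
\[
E(\bu,\bv)=\theta\sum_{i,j}\pi_iW_{ij}u_i^2v_j^2+\sum_i\pi_i\Bigl[\tfrac23(u_i^3+v_i^3)-b(u_i^2+v_i^2)\Bigr].
\]
Define
\[
E_n=E(\bu_n,\bu_{n+1}),\qquad \Psi_n=\sum_i\pi_i\Phi(u_{n,i},u_{n+2,i}),\qquad V_n=E_n+\Psi_n .
\]
Fix $n$ and abbreviate $u_i=u_{n,i}$, $v_i=u_{n+2,i}$. Since $E$ is symmetric and $\theta W\bu_{n+1}^2=b-\bu_{n+2}$,
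\begin{equation}\label{dE}
E_n-E_{n+1}=\sum_i\pi_i\Bigl[\tfrac23(u_i^3-v_i^3)-v_i(u_i^2-v_i^2)\Bigr]=\sum_i\pi_i\,\tfrac13(2u_i+v_i)(u_i-v_i)^2 .
\end{equation}
These terms can be negative, which is why $\Psi_n$ is needed.

By \eqref{u}, the pair $(u_{n+1,i},u_{n+3,i})$ is a convex combination of the pairs $(g(u_j),g(v_j))$, with weights $\theta W_{ij}$, and of $(b,b)$, with weight $1-\theta$. Jensen's inequality, together with $\Phi(b,b)=0$ and $\sum_i\pi_iW_{ij}=\pi_j$, gives
\[
\Psi_{n+1}\le\theta\sum_j\pi_j\Phi(g(u_j),g(v_j)).
\]
Combining this with \eqref{dE} and the definition of $R$, we obtain
\begin{equation}\label{dV}
V_n-V_{n+1}\ \ge\ \sum_i\pi_iR(u_{n,i},u_{n+2,i})+(\theta^{-1}-1)\Psi_{n+1}\ \ge\ 0 .
\end{equation}
The bounded sequence $V_n$ thus decreases to a limit $V_\infty$, and $R(u_{n,i},u_{n+2,i})\to0$ for every $i$. By Lemma 1, $R$ is continuous on $I^2$ and positive off the diagonal. Hence $\bu_{n+2}-\bu_n\to0$, which proves (i).

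\medskip\noindent\emph{Step 4: convergence for $\theta<1$.}
We follow the standard finite-length argument for descent methods \cite{AMA}. Let $\Delta_n=V_{n-1}-V_n$, and let $C$ denote constants independent of $n$. By Lemma 1 and \eqref{dV},
\[
\|\bu_{n+2}-\bu_n\|^2\le C\Psi_n,\qquad \Psi_n\le C\Delta_n .
\]
In particular $E_n\to V_\infty$. At the point $(\bu_n,\bu_{n+1})$ we have $\partial E/\partial v_i=0$ and $\partial E/\partial u_i=2\pi_iu_{n,i}(u_{n,i}-u_{n+2,i})$. So $\|\nabla E\|\le C\Delta_n^{1/2}$ there.

The \L{}ojasiewicz gradient inequality \cite{Lo} and compactness give an exponent $\vartheta\in[\frac12,1)$ such that $|E-V_\infty|^\vartheta\le C\|\nabla E\|$ at all points of $I^{2N}$ where $|E-V_\infty|$ is small enough. Put $Z_n=V_n-V_\infty\ge0$. Since $Z_{n-1}=\Delta_n+\Psi_n+(E_n-V_\infty)$, we get $Z_{n-1}^\vartheta\le C\Delta_n^{1/2}$ for large $n$. If $\Delta_n>0$, concavity of $x^{1-\vartheta}$ then gives
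\[
\Delta_n^{1/2}\le C\,\frac{\Delta_n}{Z_{n-1}^\vartheta}\le\frac{C}{1-\vartheta}\bigl(Z_{n-1}^{1-\vartheta}-Z_n^{1-\vartheta}\bigr).
\]
Summing over $n$ shows that $\sum_n\|\bu_{n+2}-\bu_n\|<\infty$. Hence $\bu_{2n}$ and $\bu_{2n+1}$ converge.

\medskip\noindent\emph{Step 5: convergence for $\theta=1$ and $W$ invertible.}
Orbits $\{\bu,\bv\}$ of period at most two solve $\bu^2=W^{-1}(b-\bv)$ and $\bv^2=W^{-1}(b-\bu)$. Modulo these equations every polynomial reduces to a combination of square-free monomials. The quotient ring is thus finite-dimensional, so there are finitely many solutions. By (i), the limit set of the sequence $\bu_{2n}$ is connected and consists of such points. It is therefore a single point.
\end{proof}

Thus for $r\le1+\sqrt6$ no undirected network has a longer cycle, a quasi-periodic orbit or a chaotic set. This includes the 1:4 resonance $(r,\epsilon)=(1+\sqrt6,1)$ excluded in \cite{ME}.

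The symmetry of the weights cannot simply be dropped. Take a directed ring of three nodes with $\epsilon=1$ and any $r>3$, and let $\{p,q\}$ be the 2-cycle of $f$. Then the state $(p,p,q)$ has least period six.

\subsection{The flip as a global transition}
For two maps, Theorem 4 and the list of cycles in Section 4.1 determine the typical behavior completely.

\begin{theorem}
Consider \eqref{two} with $3<r<1+\sqrt6$ and $\epsilon>\frac12$.
\begin{enumerate}
\item[(i)] If $\epsilon<\epsilon_s$, Lebesgue almost every orbit in $[0,1]^2$ converges to the synchronous 2-cycle.
\item[(ii)] If $\epsilon>\epsilon_s$, there are exactly three sinks in $[0,1]^2$: the synchronous 2-cycle, $(x^*,y^*)$ and $(y^*,x^*)$. Almost every orbit converges to one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem 4, every orbit converges to an orbit of period at most two. By Section 4.1 there are finitely many of these, and we go through them.
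\begin{itemize}
\item The two fixed points on the diagonal have the eigenvalues $r$ and $2-r$, respectively, so they are linearly unstable.
\item The synchronous 2-cycle has multipliers $4-\rho$ and $\kappa^2(4-\rho)$, so it is a sink.
\item The non-symmetric fixed points are classified by Theorem 1, in which now $\epsilon_h>1$.
\item On a cycle with $s_1=s_2=-1/(2\kappa)$, the characteristic polynomial of \eqref{Jlog} takes the value $2w/s<0$ at $1$. Such a cycle is linearly unstable.
\item All remaining cycles are linearly unstable by \eqref{unst}.
\end{itemize}

It remains to show that a linearly unstable fixed point of $F^2$ attracts only a null set. Consider the points whose $F^2$-orbits stay in a small neighborhood of it. No two of them differ by a vector in the unstable cone, since their difference would then grow geometrically. So they lie on a Lipschitz graph of dimension at most one, which is a null set. Finally, $\det DF=-4\kappa XY$ vanishes only on two lines, so preimages of null sets under $F$ are null.
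\end{proof}

\section{Conclusion}
For logistic maps coupled as in \eqref{net}, recurrent behavior other than fixed points and 2-cycles first becomes possible just above $r=1+\sqrt6$. This value does not depend on the size of the network, its weights or the coupling strength. On connected bipartite graphs the flip of the non-symmetric fixed point is always subcritical. Its Neimark--Sacker bifurcation occurs for every $r\in(1+\sqrt6,4)$ and always produces an attracting curve.

Two questions remain open here. When $r=1+\sqrt6$ and $W$ is singular, we have shown that all limit points have period at most two, but not that each orbit selects a single cycle. We have also not followed the invariant curve far from $\epsilon_h$, where the computations of \cite{ME} indicate that it breaks up into chaotic sets.

\end{document}
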